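\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newmdenv[hidealllines=true,backgroundcolor=gray!20,skipabove=8pt,skipbelow=8pt,innerbottommargin=8pt]{wrapper}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\optoff}{\mathrm{OPT}_{\mathrm{off}}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}

\title{The Stationary Prophet Inequality from Two Balance Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stationary prophet inequality problem, a seller receives a Poisson stream of perishable items and sells them to a Poisson stream of impatient buyers. Kessel, Saberi, Shameli and Wajc (EC'22) proved that, for a single good, a posted price earns $1/2$ of the offline optimum while storing only two items, and that no online policy guarantees more.

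\smallskip

We give a short, self-contained proof of this theorem. Its main step is a one-line identity that combines two balance equations of the inventory. With a third equation, the same step shows that a posted price earns $2/3$ of the online optimum while storing three items. This strengthens the other main result of Kessel et al., a ratio of $0.656$ with five items.
\end{abstract}

\section{Introduction}

How much does a seller lose by not knowing the future? For one item and a sequence of independent bids, the classic prophet inequality \cite{KS78} says that the loss is at most a factor of two, and Samuel-Cahn \cite{SC84} showed that a single price suffices.

\smallskip

Kessel, Saberi, Shameli and Wajc \cite{KSSW}, building on work on dynamic matching \cite{AS20,CILLN}, proved the analogous theorem for a market that runs forever and whose stock is replenished and perishes. The difficulty is concentrated in one inequality: their seller has stock at least half as often as a seller who keeps everything and never sells. To prove it, they solve for the stationary distribution and differentiate the resulting ratio. They then show that the numerator of the derivative has nonnegative Taylor coefficients, by inspection up to order $45$ and by an estimate beyond \cite[Claim 4.3]{KSSW}. Patel and Wajc \cite{PW24} reuse this inequality for combinatorial buyers.

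\smallskip

A second route is due to Arnosti and Simon \cite{AS25}, who obtain the ratio $1/2$ for dynamic matching with homogeneous departure rates. (Arnosti, Niazadeh, Nuti and Simon \cite{ANNS} have since removed the homogeneity assumption.) Specialized to one good, theirs is the simplest earlier argument we know. Let $A$ be the stationary stock, $\lambda$ the supply rate and $\gamma$ the arrival rate of acceptable bids, with items perishing at rate $1$. Their Lemma~1 says that $\E[A\mid A\geq 1]$ is at most the corresponding conditional mean of a Poisson$(\lambda)$ variable. This is then combined with the conservation law $\lambda=\gamma\cdot\bbP[A\geq 1]+\E[A]$. The argument thus rests on a comparison lemma involving the whole distribution of $A$. It also assumes unbounded inventory, since discarded items add a term to the conservation law.

\smallskip

We ask how little one needs to know about the stock in order to prove the theorem, including its bound on the inventory.

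\subsection{Our contributions}

Our first contribution is a new proof of the main theorem of \cite{KSSW}.

\begin{wrapper}
\begin{thm}[\cite{KSSW}]\label{thm:off}
In the single-good stationary prophet inequality problem, some posted-price policy earns at least $\frac12\optoff$, with any inventory capacity $C\geq 2$. For every $c>\frac12$, there is an instance on which all online policies earn less than $c\cdot\optoff$.
\end{thm}
\end{wrapper}

All we use about the stock is that it rises from $0$ to $1$ as often as it falls back, and likewise from $1$ to $2$. The first of these equations plus half of the second gives the inequality (Lemma~\ref{lem:two}). We do not solve for the stationary distribution, differentiate, expand a series or compare distributions, and the same line covers bounded and unbounded inventory.

\smallskip

Adding a quarter of the next equation gives a guarantee against the optimal online policy.

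\begin{wrapper}
\begin{thm}\label{thm:on}
In the single-good stationary prophet inequality problem, some posted-price policy earns at least $\frac23\opton$, with any inventory capacity $C\geq 3$.
\end{thm}
\end{wrapper}

This implies Theorem~1.2 of \cite{KSSW}, whose proof is a separate case analysis giving $0.647$ for $C=3$ and $0.656$ for $C\geq5$. We know of no better earlier bound for posted prices, although policies that adapt to the stock can achieve $1-\eps$ \cite{AAS25}. We do not treat the multi-good extension in \cite{KSSW}, whose ratio has been superseded \cite{PW24,ANNS}.

\medskip

\noindent\textbf{What is borrowed.}
The policies and LP constraints are those of \cite{KSSW} and its predecessors \cite{AS20,CILLN}. The hard instance and the bound on its online value also come from \cite{KSSW}, except that we replace an infinite arrival rate by a finite one. We reprove everything we need from these papers. Combining balance equations linearly is a form of the standard Lyapunov-function method for queues (see, e.g., \cite{BGT01}). The new ingredients are the particular combinations in Lemmas~\ref{lem:two} and~\ref{lem:three}.

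\section{Preliminaries}

\textbf{Problem statement.}
Items arrive in a Poisson process of rate $\lambda>0$ and have independent exponential lifetimes. We choose the unit of time so that the mean lifetime is $1$. Buyers of type $j\in\{1,\dots,m\}$ arrive in a Poisson process of rate $\gamma_j>0$ and bid $v_j$, where $v_1>\dots>v_m\geq0$. All of this randomness is independent, and the market starts empty.

An item is \emph{present} throughout its lifetime, whatever the seller does with it. It is \emph{available} if it is present and has been neither sold nor discarded. A seller with capacity $C\leq\infty$ discards any item that arrives while $C$ items are available. Each buyer is either sold an available item on arrival, at their bid, or lost.

The \emph{reward} of a policy is $\liminf_{T\to\infty}\frac1T\E[\text{revenue in }[0,T]]$. Offline policies see the entire future, while online policies know only the parameters and the history so far. We write $\optoff$ and $\opton$ for their optimal rewards with $C=\infty$. As in \cite{KSSW}, a \emph{posted-price} policy accepts bids above a fixed price, rejects bids below it, and accepts bids equal to it with a fixed probability.

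\subsection{A family of posted prices}

For $s\geq0$, the policy $\calP(s)$ accepts the highest bids up to a total arrival rate of $s$. That is, when it has stock, it accepts a type-$j$ buyer with probability $y_j/\gamma_j$, where
\[
y_j\triangleq\min\Big\{\gamma_j,\ \Big(s-\sum_{i<j}\gamma_i\Big)^+\Big\}.
\]
These probabilities equal $1$ before some index and $0$ after it, so $\calP(s)$ is a posted-price policy. Acceptable bids arrive at rate $\gamma\triangleq\sum_j y_j\leq s$. The vector $\mathbf y$ is the greedy, hence optimal, solution of a fractional knapsack problem:
\begin{equation}\label{eq:knapsack}
R(s)\triangleq\sum_j v_jy_j=\max\Big\{\sum_j v_jz_j \;\Big|\; 0\leq z_j\leq\gamma_j \text{ for all } j,\ \sum_j z_j\leq s\Big\}.
\end{equation}

\subsection{Queuing theory background}

We use the property that Poisson arrivals see time averages, in the following form.

\begin{fact}[PASTA \cite{Wolff}]\label{pasta}
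Consider a Poisson process of rate $r$ and a left-continuous $\{0,1\}$-valued process $Z_t$ whose history up to each time is independent of the later arrivals. The expected number of arrivals at times $t\leq T$ with $Z_t=1$ is $r\int_0^T\bbP[Z_t=1]\,dt$.
\end{fact}

\paragraph{Available items.}
Under $\calP(s)$, the number of available items is a birth-death chain. It steps up at rate $\lambda$ when below $C$, and steps down from state $k\geq 1$ at rate $k+\gamma$. It is ergodic even for $C=\infty$, since the downward rates tend to infinity. Its stationary distribution $\pi$ satisfies the balance equations
\begin{equation}\label{eq:balance}
\lambda\,\pi_{k-1}=(k+\gamma)\,\pi_k\qquad(1\leq k\leq C).
\end{equation}
Write $\pi_{\geq k}\triangleq\sum_{i\geq k}\pi_i$. By Fact~\ref{pasta}, the policy sells to type $j$ at long-run rate $\pi_{\geq1}\cdot y_j$, so
\begin{equation}\label{eq:reward}
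\text{the reward of $\calP(s)$ is }\ \pi_{\geq1}\cdot R(s).
\end{equation}

\paragraph{Present items.}
By Poisson thinning, the number of items present at time $t$ is Poisson with mean $\lambda\int_0^te^{-u}\,du\leq\lambda$. So at any time, some item is present with probability at most
\[
w\triangleq1-e^{-\lambda}.
\]

\begin{obs}\label{obs:w}
$\lambda/w\geq\max\{\lambda,\ 1+\lambda/2\}$.
\end{obs}
\begin{proof}
The first bound is $w\leq1$. For the second, a convex function lies below its chord, so $w=\int_0^\lambda e^{-u}\,du\leq\frac\lambda2(1+e^{-\lambda})=\lambda-\frac\lambda2w$.
\end{proof}

\section{LP benchmarks}

The following known constraints bound the reward of offline and online policies.

\begin{lem}[\cite{AS20,CILLN,KSSW}]\label{lem:lp}
Fix a policy and a horizon $T>0$, and let $x_jT$ be the expected number of sales to type $j$ during $[0,T]$. Then
\begin{equation}\label{eq:off}
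\sum_jx_j\leq\lambda\qquad\text{and}\qquad 0\leq x_j\leq w\gamma_j\ \text{ for all }j.
\end{equation}
If the policy is online, then for some $a\in[0,w]$,
\begin{equation}\label{eq:on}
\sum_jx_j\leq\lambda-a\qquad\text{and}\qquad 0\leq x_j\leq a\gamma_j\ \text{ for all }j.
\end{equation}
\end{lem}
\begin{proof}
In expectation, $\lambda T$ items are supplied. By Fact~\ref{pasta}, the expected number of type-$j$ buyers who find an item present is at most $w\gamma_jT$. This gives \eqref{eq:off}.

For an online policy, let $aT$ be the expected time in $[0,T]$ during which an item is available. Available items are present, so $a\leq w$. Availability does not depend on future arrivals, so Fact~\ref{pasta} gives $x_j\leq a\gamma_j$. Finally, lifetimes are memoryless, so unsold items perish at total rate at least $1$ whenever there is stock. Hence in expectation at least $aT$ of the supplied items perish unsold.
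\end{proof}

\section{Approximation ratios from balance equations}

Throughout this section, let $b\triangleq1+\lambda/2$. Both proofs start from $\lambda=\sum_k\lambda\pi_k$ and use \eqref{eq:balance} to move part of each of the first few terms up by one state.

\subsection{Proof of Theorem~\ref{thm:off} (algorithmic result)}

\begin{lem}\label{lem:two}
If $C\geq2$ and each of $\gamma,\lambda,b$ is at most $h$, then $\lambda\leq2h\cdot\pi_{\geq1}$.
\end{lem}
\begin{proof}
Applying \eqref{eq:balance} to all of $\lambda\pi_0$ and to half of $\lambda\pi_1$ gives
\[
\lambda=\Big(\underbrace{1+\gamma+\tfrac\lambda2}_{b+\gamma}\Big)\pi_1
+\Big(\underbrace{1+\tfrac\gamma2+\lambda}_{b+(\gamma+\lambda)/2}\Big)\pi_2
+\lambda\,\pi_{\geq3}.
\]
Every coefficient is at most $2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off} (algorithmic result)]
Let $h\triangleq\lambda/w$. For any offline policy and any horizon, \eqref{eq:off} says that $\mathbf x/w$ is feasible in \eqref{eq:knapsack} with $s=h$. Hence $\optoff\leq w\cdot R(h)$.

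Now run $\calP(h)$. We have $\gamma\leq h$ by construction and $\lambda,b\leq h$ by Observation~\ref{obs:w}. Lemma~\ref{lem:two} therefore gives $\pi_{\geq1}\geq\lambda/(2h)=w/2$. By \eqref{eq:reward}, the reward is at least $\frac w2\cdot R(h)\geq\frac12\optoff$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:on}}

Against the online benchmark we can afford to accept bids at rate $h-1$ instead of $h$, which keeps stock available more often.

\begin{lem}\label{lem:three}
If $C\geq3$ and each of $1+\gamma,\lambda,b$ is at most $h$, then $\lambda\leq\frac32h\cdot\pi_{\geq1}$.
\end{lem}
\begin{proof}
Let $g\triangleq1+\gamma$. Applying \eqref{eq:balance} to all of $\lambda\pi_0$, half of $\lambda\pi_1$ and a quarter of $\lambda\pi_2$ gives
\[
\lambda=\Big(\underbrace{1+\gamma+\tfrac\lambda2}_{g+\lambda/2}\Big)\pi_1
+\Big(\underbrace{\tfrac{2+\gamma}2+\tfrac{3\lambda}4}_{(g+b+\lambda)/2}\Big)\pi_2
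+\Big(\underbrace{\tfrac{3+\gamma}4+\lambda}_{(g+2b+3\lambda)/4}\Big)\pi_3
+\lambda\,\pi_{\geq4}.
\]
Every coefficient is at most $\frac32h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:on}]
Let $(\mathbf x,a)$ maximize $\sum_jv_jx_j$ over the polytope given by \eqref{eq:on} and $0\leq a\leq w$. By Lemma~\ref{lem:lp}, the maximum is at least $\opton$. If $a=0$, then $\opton=0$ and there is nothing to prove. Otherwise let $h\triangleq\lambda/a\geq\lambda/w>1$. By \eqref{eq:on}, $\mathbf x/a$ is feasible in \eqref{eq:knapsack} with $s=h-1$. Hence $\opton\leq a\cdot R(h-1)$.

Now run $\calP(h-1)$. We have $1+\gamma\leq h$ by construction and $\lambda,b\leq h$ by Observation~\ref{obs:w}. Lemma~\ref{lem:three} therefore gives $\pi_{\geq1}\geq2\lambda/(3h)=2a/3$. By \eqref{eq:reward}, the reward is at least $\frac{2a}3\cdot R(h-1)\geq\frac23\opton$.
\end{proof}

\section{Proof of Theorem~\ref{thm:off} (impossibility result)}

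It remains to show that the constant $1/2$ cannot be improved, even with unbounded inventory.

\begin{proof}[Proof of Theorem~\ref{thm:off} (impossibility result)]
For $\eps>0$, take $\lambda=\eps$ and two buyer types,
\[
(\gamma_1,v_1)=(\eps,\ 1+1/\eps)\qquad\text{and}\qquad(\gamma_2,v_2)=(1/\eps,\ 1).
\]
By \eqref{eq:on}, over any horizon an online policy has expected average revenue
\[
(x_1+x_2)+x_1/\eps\leq(\eps-a)+a=\eps.
\]
Thus $\opton\leq\eps$.

Call an item a \emph{leader} if no other item is present when it arrives. By Fact~\ref{pasta}, at least $\lambda(1-w)T=\eps e^{-\eps}T$ leaders arrive in $[0,T]$ in expectation. Leaders have pairwise disjoint lifetimes, so an offline policy can sell each of them to the highest bidder, if any, who arrives during its lifetime.

Whether an item is a leader is independent of its own lifetime and of the buyers. So the event $E_j$ that a given leader meets a type-$j$ buyer has probability $\gamma_j/(1+\gamma_j)$. The leader earns at least $\frac1\eps\mathbf 1_{E_1}+\mathbf 1_{E_2}$, whose expectation is
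\[
\frac1\eps\cdot\frac{\eps}{1+\eps}+\frac{1/\eps}{1+1/\eps}=\frac2{1+\eps}.
\]
At most one leader is present at time $T$, so stopping there forfeits at most $v_1$, which does not affect the long-run average. Therefore $\optoff\geq2\eps e^{-\eps}/(1+\eps)$, and
\[
\frac{\opton}{\optoff}\leq\frac{(1+\eps)\,e^{\eps}}2\longrightarrow\frac12\qquad\text{as }\eps\to0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS25}
A.~AmaniHamedani, A.~Aouad, and A.~Saberi.
Adaptive approximation schemes for matching queues.
arXiv:2501.08775, 2025.

\bibitem{AS20}
A.~Aouad and \"O.~Sarita\c{c}.
Dynamic stochastic matching under limited time.
In \emph{Proceedings of EC}, 2020.

\bibitem{ANNS}
N.~Arnosti, R.~Niazadeh, P.~Nuti, and F.~Simon.
Dynamic matching with abandonment: Optimal guarantees via static priority policies.
arXiv:2610.12991, 2026.

\bibitem{AS25}
N.~Arnosti and F.~Simon.
Greedy dynamic matching.
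arXiv:2507.04551, 2025.

\bibitem{BGT01}
D.~Bertsimas, D.~Gamarnik, and J.~N. Tsitsiklis.
Performance of multiclass Markovian queueing networks via piecewise linear Lyapunov functions.
\emph{Annals of Applied Probability}, 11(4):1384--1428, 2001.

\bibitem{CILLN}
N.~Collina, N.~Immorlica, K.~Leyton-Brown, B.~Lucier, and N.~Newman.
Dynamic weighted matching with heterogeneous arrival and departure rates.
In \emph{Proceedings of WINE}, 2020.

\bibitem{KSSW}
K.~Kessel, A.~Saberi, A.~Shameli, and D.~Wajc.
The stationary prophet inequality problem.
In \emph{Proceedings of EC}, 2022. Numbering follows arXiv:2107.10516.

\bibitem{KS78}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}, pages 197--266. Marcel Dekker, 1978.

\bibitem{PW24}
N.~Patel and D.~Wajc.
Combinatorial stationary prophet inequalities.
In \emph{Proceedings of SODA}, pages 4605--4630, 2024.

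\bibitem{SC84}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\emph{Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem{Wolff}
R.~W. Wolff.
Poisson arrivals see time averages.
\emph{Operations Research}, 30(2):223--231, 1982.

\end{thebibliography}

\end{document}
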